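\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Vector Gaussian Multiple Description Sum Rate with Individual and Central Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum rate of $L$ descriptions of a vector Gaussian source, under covariance constraints at the individual and central receivers, was determined by Wang and Viswanath. A short, self-contained proof of their theorem is given. It includes the optimality of jointly Gaussian descriptions and the entire rate region for $L=2$. The main step is to perturb two exponents in the sum rate formula. The perturbed formula always has an interior maximizer, and this maximizer yields Gaussian descriptions whose excess rate is explicit and arbitrarily small. No Lagrange multipliers, enhancement or case analysis are needed.
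\end{abstract}

\section{Introduction}

A multiple description code represents a source by $L$ messages, so that a receiver holding only some of them can still approximate the source. The rate region of such codes has been studied for more than forty years \cite{EGC,Ozarow,Ahlswede,ZB,VKG} and is unknown in general. Ozarow \cite{Ozarow} found it for two descriptions of a scalar Gaussian source.

This paper concerns a vector Gaussian source with one receiver for each description and a central receiver for all of them. Each receiver has an upper bound on its error covariance matrix. Wang and Viswanath \cite{WV} found the sum rate for every $L$ and the rate region for $L=2$. The rate region for a scalar source and arbitrary $L$ was later obtained in \cite{Chen} and \cite{ZKO}. Xu, Chen and Wang \cite{XCW} extended the vector sum rate to tree-structured constraints, and theirs is the simplest earlier argument for the vector case that we know.

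The difficult half of the theorem is achievability. The lower bound is a supremum over the covariance $Z$ of an auxiliary noise. A stationary point $Z\succ0$ leads to a matching code, but there may be none: some eigenvalues of $Z$ may want to vanish while others diverge. The proof in \cite{WV} treats four cases with the Karush--Kuhn--Tucker (KKT) conditions, modified distortion matrices and limiting arguments. The proof in \cite{XCW} treats the cases together, using the KKT conditions and the enhancement technique of \cite{WSS}. Our proof avoids the boundary altogether. It has two ingredients.
\begin{itemize}
\item We change two exponents in the lower bound, using a parameter $t\in(0,1)$. The new function tends to $-\infty$ at the boundary of the positive definite cone and at infinity, so it has a stationary point. The resulting descriptions meet all the original constraints. For a source of dimension $N$, their sum rate exceeds the lower bound at that point by exactly $N\log(1/t)$.
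\item We construct the descriptions first and the source last. The descriptions are independent noisy observations of one Gaussian vector, and the source is obtained by removing noise from that vector. No block covariance matrix has to be inverted, and positive definiteness follows from the construction.
\end{itemize}
The lower bound is that of \cite{WV}, based on Ozarow's auxiliary variable, and the coding theorem is that of \cite{EGC,VKG}. We include short proofs of both.

Section~\ref{sec:setting} states the problem and the theorems, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:upper} builds descriptions from a solution of a matrix equation. Section~\ref{sec:vector} shows that a solution always exists and finishes the proofs. Section~\ref{sec:discussion} compares the argument with earlier ones.

Regarding notation, vectors are columns, $|A|$ is the determinant of $A$, and $\prec$, $\preceq$ are the positive definite and semidefinite orders. We abbreviate $(u_1,\dots,u_L)$ to $u$ and $(u_1,\dots,u_{l-1})$ to $u_{<l}$, and likewise for other letters. Gaussian vectors have mean zero, and logarithms are natural.

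\section{Problem Setting and Main Results}\label{sec:setting}

\subsection{Problem Setting}

The source block $x^n=(x[1],\dots,x[n])$ consists of independent $\cN(0,K)$ vectors in $\mathbb{R}^N$, where $K\succ0$. For $l=1,\dots,L$, the description $C_l$ is a function of $x^n$ taking at most $e^{nR_l}$ values. Receiver $l$ computes an estimate $\hat x_l^n$ from $C_l$, and the central receiver computes $\hat x_0^n$ from $C=(C_1,\dots,C_L)$. The tuple $(R_1,\dots,R_L)$ is achievable if, for some $n$, such a code satisfies
\begin{equation}\label{eq:dist}
\frac1n\sum_{m=1}^n \E\big[(x[m]-\hat x_l[m])(x[m]-\hat x_l[m])^T\big]\preceq D_l,\qquad l=0,1,\dots,L.
\end{equation}
The rate region $\cR$ is the closure of the set of achievable tuples. It is convex, by time sharing. We assume that $0\prec D_l\prec K$ for $l=0,\dots,L$. The further assumption $D_0\prec D_l$ made in \cite{WV} is not needed.

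\subsection{Sum Rate}

For $Z\succ0$ put
\[
R(Z)=\frac12\log\frac{|K|\,|K+Z|^{L-1}\,|D_0+Z|}{|D_0|\prod_{l=1}^L|D_l+Z|},
\qquad R^*=\sup_{Z\succ0}R(Z).
\]

\begin{theorem}[Wang and Viswanath \cite{WV}]\label{th:sum}
The minimum of $R_1+\dots+R_L$ over $\cR$ is $R^*$. It is attained by a jointly Gaussian scheme.
\end{theorem}

Here a \emph{jointly Gaussian scheme} is a family $u_l=x+w_l$, $l=1,\dots,L$, where $x\sim\cN(0,K)$ and $w$ is Gaussian, independent of $x$, with covariance $K_w\succ0$. We require that
\begin{equation}\label{eq:gdist}
\Cov[x|u_l]\preceq D_l\quad(l=1,\dots,L),\qquad \Cov[x|u]\preceq D_0 .
\end{equation}
The sum rate of the scheme is
\begin{equation}\label{eq:grate}
J(x;u)=\sum_{l=1}^L I(u_l;x,u_{<l})=\frac12\log\frac{\prod_{l=1}^L|K+K_{w_l}|}{|K_w|},
\end{equation}
where $K_{w_l}$ is the covariance of $w_l$. The sum in \eqref{eq:grate} also serves as the definition of $J$ for arbitrary random variables.

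\subsection{Rate Region for Two Descriptions}

Let $a_l=\frac12\log(|K|/|D_l|)$.

\begin{theorem}[Wang and Viswanath \cite{WV}]\label{th:two}
For $L=2$,
\[
\cR=\{(R_1,R_2):\ R_1\ge a_1,\ R_2\ge a_2,\ R_1+R_2\ge R^*\}.
\]
The whole region is achieved by jointly Gaussian schemes and time sharing.
\end{theorem}

\section{Lower Bound}\label{sec:lower}

One identity serves both halves of the proof. Let $z$ be independent of $(x,C)$ and let $y=x+z$. Since $(y,z)$ and $(x,z)$ determine each other, the chain rule gives
\[
I(C_l;x,C_{<l})=I(C_l;y,C_{<l},z)=I(C_l;y)+I(C_l;C_{<l}|y)+I(C_l;z|y,C_{<l}).
\]
Summing over $l$,
\begin{equation}\label{eq:identity}
J(x;C)=\sum_{l=1}^L I(C_l;y)+I(C;z|y)+\sum_{l=1}^L I(C_l;C_{<l}|y).
\end{equation}
The last sum is nonnegative. It vanishes when the $C_l$ are independent given $y$.

The function $R(Z)$ splits in the same way. For $M\succ Z$ define
\[
\Delta(M)=Z-ZM^{-1}Z .
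\]
This is the error covariance in estimating $z\sim\cN(0,Z)$ from $z$ plus independent Gaussian noise, when the observation has covariance $M$. Since $\Delta(D+Z)=Z(D+Z)^{-1}D$, taking determinants shows that
\begin{equation}\label{eq:split}
R(Z)=\frac12\sum_{l=1}^L\log\frac{|K+Z|}{|D_l+Z|}+\frac12\log\frac{|\Delta(K+Z)|}{|\Delta(D_0+Z)|}.
\end{equation}
Comparing \eqref{eq:identity} with \eqref{eq:split} term by term gives the following inequality of \cite{WV}. The comparison uses only the maximum entropy property of the Gaussian law and is carried out in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:lower}
Let $C_1,\dots,C_L$ be any random variables, jointly distributed with $x^n$, that admit estimates satisfying \eqref{eq:dist}. Then $J(x^n;C)\ge nR^*$, and $I(C_l;x^n)\ge na_l$ for $l=1,\dots,L$.
\end{lemma}

For a code we have $nR_l\ge H(C_l)\ge I(C_l;x^n,C_{<l})\ge I(C_l;x^n)$. Hence every point of $\cR$ satisfies
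\begin{equation}\label{eq:outer}
R_1+\dots+R_L\ge R^*,\qquad R_l\ge a_l\quad(l=1,\dots,L).
\end{equation}

\section{Upper Bound}\label{sec:upper}

\subsection{Jointly Gaussian Descriptions}

We need only the following corner point of the standard achievable region \cite{EGC,VKG}. A proof that covers the covariance constraints \eqref{eq:dist} is in Appendix~\ref{app:coding}.

\begin{lemma}\label{lem:coding}
For every jointly Gaussian scheme, the tuple with entries $r_l=I(u_l;x,u_{<l})$, $l=1,\dots,L$, belongs to $\cR$.
\end{lemma}

\subsection{Comparison with the Lower Bound}

Fix $t\in(0,1)$. For $Z\succ0$ let
\[
M_l=D_l+Z\quad(1\le l<L),\qquad M_L=t\,(D_L+Z),
\]
and consider the equation
\begin{equation}\label{eq:core}
t\,(D_0+Z)^{-1}+(1-t)Z^{-1}=(K+Z)^{-1}+\sum_{l=1}^L\big[M_l^{-1}-(K+Z)^{-1}\big].
\end{equation}

\begin{proposition}\label{prop:build}
If $Z\succ0$ solves \eqref{eq:core}, then there is a jointly Gaussian scheme with $\Cov[x|u_l]=D_l$ for $1\le l<L$ and
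\[
J(x;u)=R(Z)+N\log(1/t).
\]
\end{proposition}

\begin{proof}
\emph{The descriptions.} Let $y\sim\cN(0,K+Z)$ and $u_l=y+v_l$, where $y,v_1,\dots,v_L$ are independent Gaussian vectors and $v_l$ has inverse covariance $M_l^{-1}-(K+Z)^{-1}$. This matrix is positive definite because $M_l\prec K+Z$. Inverse covariances add when a Gaussian vector is observed in independent noises. Hence
\[
\Cov[y|u_l]=M_l,\qquad \Cov[y|u]=M_0,
\]
where $M_0^{-1}$ is the right side of \eqref{eq:core}. The left side of \eqref{eq:core} lies strictly between $(D_0+Z)^{-1}$ and $Z^{-1}$, so
\[
Z\prec M_0\prec D_0+Z .
\]

\emph{The source.} The error $y-\E[y|u]$ is $\cN(0,M_0)$ and independent of $u$. We may therefore realize it as $e+z$, where $e\sim\cN(0,M_0-Z)$, $z\sim\cN(0,Z)$ and $u$ are independent. Put $x=\E[y|u]+e$. Then $y=x+z$ with $z$ independent of $(x,u)$. It follows that $x\sim\cN(0,K)$ and
\[
\Cov[x|u_l]=M_l-Z\preceq D_l,\qquad \Cov[x|u]=M_0-Z\prec D_0,
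\]
with equality in the first relation for $l<L$.

\emph{The rate.} The $u_l$ are independent given $y$. Also $\Cov[z|y]=\Delta(K+Z)$ and $\Cov[z|y,u]=\Delta(M_0)$. Thus \eqref{eq:identity} reads
\[
J(x;u)=\frac12\sum_{l=1}^L\log\frac{|K+Z|}{|M_l|}+\frac12\log\frac{|\Delta(K+Z)|}{|\Delta(M_0)|}.
\]
Substituting the left side of \eqref{eq:core} for $M_0^{-1}$ gives
\[
\Delta(M_0)=Z-t\,Z(D_0+Z)^{-1}Z-(1-t)Z=t\,\Delta(D_0+Z).
\]
So the expression for $J(x;u)$ differs from \eqref{eq:split} only in that two matrices, $D_L+Z$ and $\Delta(D_0+Z)$, are multiplied by $t$. Each contributes $\frac N2\log(1/t)$.

\emph{The form $x+w_l$.} We have $\E[u_lx^T]=\E[u_ly^T]=K+Z$. Replace $u_l$ by $K(K+Z)^{-1}u_l$, which changes neither the distortions nor $J$. Then $w_l=u_l-x$ is uncorrelated with $x$, so $w$ is independent of $x$. Both $\Cov[u]$ and $\Cov[x|u]$ are nonsingular, so $(x,u)$ has a nonsingular covariance and $K_w\succ0$.
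\end{proof}

\section{Vector Gaussian Source}\label{sec:vector}

\subsection{Solution for Every $L$}

\begin{proposition}\label{prop:exist}
For every $t\in(0,1)$, equation \eqref{eq:core} has a solution $Z\succ0$.
\end{proposition}

\begin{proof}
The gradient of $\log|B+Z|$ with respect to the symmetric matrix $Z$ is $(B+Z)^{-1}$. So \eqref{eq:core} says that $Z$ is a stationary point of
\begin{align*}
\Phi(Z)={}&(L-1)\log|K+Z|+t\log|D_0+Z|+(1-t)\log|Z|\\
&-\sum_{l=1}^{L-1}\log|D_l+Z|-\frac1t\log|D_L+Z| .
\end{align*}
For fixed $B\succ0$, choose $c\ge1$ with $c^{-1}I\preceq B\preceq cI$. Then $c^{-1}(I+Z)\preceq B+Z\preceq c(I+Z)$, so
\begin{equation}\label{eq:bounded}
\log|B+Z|=\log|I+Z|+O(1)\qquad\text{uniformly in } Z\succ0 .
\end{equation}
In terms of the eigenvalues $\lambda_i$ of $Z$, therefore,
\[
\Phi(Z)=\sum_{i=1}^N\Big[(1-t)\log\lambda_i-\Big(\frac1t-t\Big)\log(1+\lambda_i)\Big]+O(1).
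\]
Since $0<1-t<1/t-t$, each summand is bounded above and tends to $-\infty$ as $\lambda_i\to0$ or $\lambda_i\to\infty$. Hence $\Phi$ attains a maximum on the open set $Z\succ0$, and its gradient vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sum}]
By \eqref{eq:bounded}, $R^*$ is finite. For each $t\in(0,1)$, Propositions~\ref{prop:build} and~\ref{prop:exist} give a jointly Gaussian scheme with
\[
J(x;u)\le R^*+N\log(1/t).
\]
Letting $t\to1$ and using Lemma~\ref{lem:coding} and \eqref{eq:outer} proves that the sum rate is $R^*$.

It remains to attain $R^*$ with a single scheme. Since $\Cov[x|u_l]^{-1}=K^{-1}+K_{w_l}^{-1}$, the constraints \eqref{eq:gdist} give $K_{w_l}\preceq(D_l^{-1}-K^{-1})^{-1}$. Thus $K_w$ stays bounded as $t\to1$. By \eqref{eq:grate}, $|K_w|\ge|K|^Le^{-2J(x;u)}$ stays away from zero. So $K_w$ has a positive definite limit point. By continuity this is a jointly Gaussian scheme with $J(x;u)\le R^*$, and Lemma~\ref{lem:lower} forces equality.
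\end{proof}

The limiting scheme still has $\Cov[x|u_l]=D_l$ for $1\le l<L$. Independent copies of it also show that the inequality $J(x^n;C)\ge nR^*$ of Lemma~\ref{lem:lower} is tight for every $n$.

\subsection{Rate Region for Two Descriptions}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The converse is \eqref{eq:outer}. The optimal scheme just found has $\Cov[x|u_1]=D_1$, so $I(u_1;x)=a_1$. By Lemma~\ref{lem:coding}, $(a_1,R^*-a_1)\in\cR$. Exchanging the two descriptions gives $(R^*-a_2,a_2)\in\cR$. Letting $Z\to0$ shows that $R^*\ge a_1+a_2$, so these two points are the corners of the stated region. Every other point of that region dominates a convex combination of them.
\end{proof}

\section{Discussions}\label{sec:discussion}

\subsection{Relation to Earlier Proofs}

The auxiliary vector $y$, and the fact that the bound is tight for descriptions that are independent given $y$, come from \cite{Ozarow,WV}. At $t=1$, equation \eqref{eq:core} is the matrix equation of \cite[Section~4.3]{WV} in other coordinates. The lower bound is written as a sum of mutual informations, as in \eqref{eq:identity}, in \cite{XCW}. The linear estimate in Appendix~\ref{app:lower} is the usual way to prove the worst additive noise lemma \cite{DC}, which both of those papers invoke.

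The difference lies in what is done when the unperturbed equation has no solution. Both \cite{WV} and \cite{XCW} change variables so that the optimization runs over a compact matrix interval, and introduce multipliers for its two constraints. They absorb the multipliers into new covariance matrices. They must then show that the new matrices are positive definite, that they respect the distortion constraints, and that they leave the rate unchanged. In the present proof, Proposition~\ref{prop:exist} and the inequality $Z\prec M_0\prec D_0+Z$ replace these steps, and the rate is read off from $\Delta(M_0)=t\,\Delta(D_0+Z)$. We do not treat the more general tree-structured constraints of \cite{XCW}.

Nor do we need to know how $Z$ behaves as $t\to1$. This behavior is delicate when only some eigenvalues of $Z$ diverge. In that situation a ratio $|E+Z|/|F+Z|$ need not tend to $1$, as diagonal matrices show, although Appendix~J of the arXiv version of \cite{WV} uses this limit.

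\subsection{The Choice of Perturbation}

Logarithmic barriers, and the explicit duality gaps they produce, are standard in determinant maximization \cite{VBW}. Our function $\Phi$ is a barrier of this kind, fitted to the two ways in which $Z$ can escape. Moving weight $1-t$ from $\log|D_0+Z|$ to $\log|Z|$ keeps $Z$ away from singular matrices. Raising the weight of $\log|D_L+Z|$ to $1/t$ keeps $Z$ bounded. Each change multiplies one error covariance by the scalar $t$. The distortions therefore only improve, and the cost in rate does not depend on $Z$.

\appendix

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

Suppose $s^n$ is estimated from a random variable $V$ by $\hat s^n$, and the error has time-averaged second moment matrix at most $Q$. The Gaussian maximum entropy property and the concavity of $\log|\cdot|$ give
\begin{equation}\label{eq:maxent}
h(s^n|V)\le h(s^n-\hat s^n)\le\frac n2\log|2\pi eQ| .
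\end{equation}
Taking $s^n=x^n$ and $V=C_l$ gives $I(C_l;x^n)\ge na_l$.

Now fix $Z\succ0$. Let $z^n$ be i.i.d.\ $\cN(0,Z)$, independent of $(x^n,C)$, and let $y^n=x^n+z^n$. Estimating $y^n$ by $\hat x_l^n$ allows $Q=D_l+Z$, so
\[
I(C_l;y^n)\ge\frac n2\log\frac{|K+Z|}{|D_l+Z|}.
\]
Next estimate $z[m]$ from $(y^n,C)$ by $G(y[m]-\hat x_0[m])$, where $G=Z(D_0+Z)^{-1}$. The error is $(I-G)z[m]-G(x[m]-\hat x_0[m])$, so we may take
\[
Q=(I-G)Z(I-G)^T+GD_0G^T=\Delta(D_0+Z).
\]
Since $h(z^n|y^n)=\frac n2\log|2\pi e\,\Delta(K+Z)|$, inequality \eqref{eq:maxent} gives
\[
I(C;z^n|y^n)\ge\frac n2\log\frac{|\Delta(K+Z)|}{|\Delta(D_0+Z)|}.
\]
By \eqref{eq:identity} and \eqref{eq:split}, $J(x^n;C)\ge nR(Z)$. Take the supremum over $Z$. \qed

\section{Proof of Lemma~\ref{lem:coding}}\label{app:coding}

The argument is standard. The descriptions are chosen one after another, as in \cite{CTBH}, and each is selected by rejection sampling (cf.\ \cite{HJMR}).

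Multiplying $K_w$ by a scalar slightly below $1$ makes all the inequalities \eqref{eq:gdist} strict and changes the $r_l$ arbitrarily little. Since $\cR$ is closed, we may assume that \eqref{eq:gdist} holds strictly with $D_l-\delta I$ in place of $D_l$, for some $\delta>0$.

\emph{Encoding.} Fix $\gamma>0$ and put $\tau_l=e^{n(r_l+\gamma)}$. Under the i.i.d.\ law of $(x^n,u^n)$, let $p_l(b)$ be the density of $u_l^n$, and let $p_l(b|s)$ be its density given $(x^n,u_{<l}^n)=s$. Codebook $l$ consists of $\lceil e^{n\gamma}\tau_l\rceil$ independent words drawn from $p_l$. Each word carries an independent uniform mark $\xi\in[0,1]$. Let $s$ be the source block together with the words already selected. Encoder $l$ sends the index of the first word $b$ with
\[
\xi\,\tau_l\le \frac{p_l(b|s)}{p_l(b)}\le\tau_l ,
\]
or the index $1$ if there is none.

\emph{Law of the selected words.} Let $\alpha_l(s)$ be the probability, under $p_l(\cdot|s)$, that the right inequality holds. Each word is accepted with probability $\alpha_l(s)/\tau_l$. An accepted word has the law $p_l(\cdot|s)$ conditioned on that inequality. So, given $s$, the law of the selected word is within total variation distance
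\[
1-\alpha_l(s)+\exp\big(-e^{n\gamma}\alpha_l(s)\big)
\]
of $p_l(\cdot|s)$. Under the i.i.d.\ law, the logarithm of the density ratio is a sum of $n$ i.i.d.\ terms with mean $r_l$. Hence $\alpha_l\to1$ in probability, and the mean of the displayed bound tends to $0$. By induction on $l$, the joint law of the source and the selected words is within $o(1)$ of the i.i.d.\ law in total variation.

\emph{Distortion.} The receivers apply the linear maps $\E[x|u_l]$ and $\E[x|u]$ letter by letter to the selected words. Let $F$ be the event that, for some $l\in\{0,\dots,L\}$, the empirical second moment matrix of the error is not at most $D_l-\delta I$. By the previous step and the law of large numbers, $\Pr(F)\to0$. Fix codebooks and marks for which $\Pr(F)$ is at most its average. Then $F$ depends only on $x^n$. On $F$, let every encoder send one reserved index and every receiver output $0$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:dist} is now at most
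\[
D_l-\delta I+\big(\E\|x\|^4\,\Pr(F)\big)^{1/2}I ,
\]
which is at most $D_l$ for large $n$. The rates tend to $r_l+2\gamma$, and $\gamma>0$ was arbitrary. \qed

\begin{thebibliography}{99}

\bibitem{EGC}
A.~El Gamal and T.~M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inform. Theory}, vol.~28, no.~6, pp.~851--857, 1982.

\bibitem{Ozarow}
L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol.~59, no.~10, pp.~1909--1921, 1980.

\bibitem{Ahlswede}
R.~Ahlswede, ``The rate-distortion region for multiple descriptions without excess rate,'' \emph{IEEE Trans. Inform. Theory}, vol.~31, no.~6, pp.~721--726, 1985.

\bibitem{ZB}
Z.~Zhang and T.~Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inform. Theory}, vol.~33, no.~4, pp.~502--521, 1987.

\bibitem{VKG}
R.~Venkataramani, G.~Kramer, and V.~K. Goyal, ``Multiple description coding with many channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~49, no.~9, pp.~2106--2114, 2003.

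\bibitem{WV}
H.~Wang and P.~Viswanath, ``Vector Gaussian multiple description with individual and central receivers,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, no.~6, pp.~2133--2153, 2007. Section numbers and descriptions of the proof refer to arXiv:cs/0510078 (October 2005).

\bibitem{Chen}
J.~Chen, ``Rate region of Gaussian multiple description coding with individual and central distortion constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~9, pp.~3991--4005, 2009.

\bibitem{ZKO}
G.~Zhang, W.~B. Kleijn, and J.~{\O}stergaard, ``Bounding the rate region of vector Gaussian multiple descriptions with individual and central receivers,'' arXiv:1006.2996, 2010.

\bibitem{XCW}
Y.~Xu, J.~Chen, and Q.~Wang, ``The sum rate of vector Gaussian multiple description coding with tree-structured covariance distortion constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, no.~10, pp.~6547--6560, 2017; arXiv:1607.08297.

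\bibitem{WSS}
H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~9, pp.~3936--3964, 2006.

\bibitem{DC}
S.~N. Diggavi and T.~M. Cover, ``The worst additive noise under a covariance constraint,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, no.~7, pp.~3072--3081, 2001.

\bibitem{VBW}
L.~Vandenberghe, S.~Boyd, and S.-P. Wu, ``Determinant maximization with linear matrix inequality constraints,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~19, no.~2, pp.~499--533, 1998.

\bibitem{CTBH}
J.~Chen, C.~Tian, T.~Berger, and S.~S. Hemami, ``Multiple description quantization via Gram--Schmidt orthogonalization,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~12, pp.~5197--5217, 2006.

\bibitem{HJMR}
P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, no.~1, pp.~438--449, 2010.

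\end{thebibliography}

\end{document}
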